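\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\def\varopt{\textnormal{\sc VarOpt}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathop{\sf Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}[1]{\|#1\|_{\Box}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Structure-Aware Sampling in Product Spaces:\\ Optimal Range Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample of weighted data should be accurate both on ranges and on arbitrary
subsets of keys. Cohen, Cormode and Duffield studied this problem for
variance optimal (\varopt) samples and found the best maximum range
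discrepancy in one dimension. For boxes in $d\ge2$ dimensions, their sample
of size $s$ has error about $s^{(d-1)/(2d)}$ on a fixed box, but its maximum
range discrepancy can be of order $s^{(d-1)/d}$.

We show that the optimal maximum range discrepancy of \varopt\ samples is
$\Theta_d(s^{(d-1)/(2d)})$. The upper bound holds for all boxes at once, with
probability one, and has no logarithmic factor. The lower bound holds even
for the standard deviation on a single box.

We then relax the correlation requirement of \varopt\ by a parameter $\eps$,
keeping the inclusion probabilities and the sample size exact. The Chernoff
exponent of every subset query is preserved up to a factor $1-3\eps$, while
the discrepancy drops to $O_d(\eps^{-1/2}\log^{d-1/2}s)$. For constant $\eps$
no sample of any kind does better in the worst case, and we determine the
dependence on $\eps$ up to logarithmic factors.
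\end{abstract}

\section{Introduction}

Suppose that a large table of weighted records has been replaced by a random
sample of $s$ of them, and that all later questions must be answered from the
sample. Many questions ask for the total weight in a range. Others select
records by a predicate that nobody anticipated. The sample must serve both,
and the two kinds of query place different demands on it.

\begin{example}
An operator keeps a sample of traffic records, keyed by source and destination
address. To locate an anomaly, she searches all pairs of address ranges for
the one whose estimated volume is furthest from normal. This search favors
the boxes on which the sample is least accurate, so she needs a bound that
holds for all boxes together. She then asks for the traffic of a list of
suspect hosts. The list is not a box, and here she relies on unbiasedness and
tail bounds.
\end{example}

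\varopt\ samples~\cite{CDKLT} are designed for the second kind of query. They
have a fixed size, inclusion probabilities proportional to weight, and
negative correlations that imply Chernoff bounds. Cohen, Cormode and
Duffield~\cite{CCD} showed that a \varopt\ sample can also be adapted to
ranges. Their measure of quality is the {\em maximum range discrepancy}
$\Delta$: the largest gap between the number of sampled keys in a range and
its expectation, over all ranges and all samples that can occur. They obtain
the optimal values $\Delta<1$ for hierarchies and $\Delta\le2$ for orders.

Their guarantee for products of $d\ge2$ such structures is weaker. Throughout,
let
\[
\alpha=\frac{d-1}{2d}.
\]
Their kd-tree scheme gives a tail bound at scale about $s^\alpha$ for each
fixed box. Its value of $\Delta$, however, can be $\Omega_d(s^{2\alpha})$
(Section~\ref{sec:lower}). Even a typical sample has boxes with error well
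above $s^\alpha$. In the uniform case the scheme is jittered sampling, whose
expected largest error is $\Theta_d(s^\alpha\sqrt{\log s})$~\cite{Doerr22}.

Discrepancy theory gives far smaller errors if correlations are unrestricted.
Nikolov~\cite{Nik} showed that any $N$ points can be two-colored with
imbalance $O_d(\log^{d-1/2}N)$ on every box. This was recently proved optimal
by Wei~\cite{Wei} in the plane, and by Wengiel~\cite{Wen} and Lei~\cite{Lei}
in higher dimensions.

Several methods combine such colorings with
concentration on other queries. Bansal's sub-isotropic rounding~\cite{Ban}
loses a constant factor in the tail exponent. The Gram--Schmidt walk
design~\cite{HSSZ} can make the loss in a subgaussian bound arbitrarily small;
applied to dyadic boxes, it gives discrepancy of order $\log^{d+1/2}N$. The
prefix balancing theorem of Kulkarni, Reis and Rothvoss~\cite{KRR}, made
efficient by Aden-Ali~\cite{AA}, yields the exponent $d-1/2$, again with a
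constant factor lost on other queries. None of these methods guarantees a
\varopt\ sample.

\subsection{Our Contributions}

We determine how much range accuracy the \varopt\ property costs.
Section~\ref{sec:splits} defines $\eps$-\varopt\ samples for $0\le\eps\le1$;
the case $\eps=0$ is exactly \varopt. Let $\Delta_d(s,\eps)$ be the least $D$
such that every $d$-dimensional input has an $\eps$-\varopt\ distribution of
size $s$ with $\Delta\le D$. We assume $d,s\ge2$.

\begin{itemize}
\item For exact \varopt\ samples, we reduce the maximum range discrepancy to
the square root of that of the kd-tree scheme, and prove that this is optimal.
\end{itemize}

\begin{theorem}\label{thm:exact}
(i) Every $d$-dimensional input has a \varopt\ sample distribution of size $s$
with $\Delta=O(d^3s^\alpha)$.
(ii) There are inputs on which every \varopt\ distribution of size $s$ has
standard deviation $\Omega_d(s^\alpha)$ on some box. Hence
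$\Delta_d(s,0)=\Theta_d(s^{(d-1)/(2d)})$.
\end{theorem}

\begin{itemize}
\item For relaxed samples, we reach the optimal discrepancy of unrestricted
colorings with an arbitrarily small constant loss in the Chernoff exponent.
\end{itemize}

\begin{theorem}\label{thm:relaxed}
For $0<\eps\le1$,
\begin{align*}
\text{(i)}\quad \Delta_d(s,\eps)&=O_d\big(\min\{s^\alpha,\ \eps^{-1/2}\log^{d-1/2}s\}\big),\\
\text{(ii)}\quad \Delta_d(s,\eps)&=\Omega_d\big(\min\{s^\alpha,\ \eps^{-1/2}\}+\log^{d-1/2}s\big).
\end{align*}
\end{theorem}

These bounds match for constant $\eps$ and for $\eps\le s^{-2\alpha}$. In
between they differ by at most a factor $O_d(\log^{d-1/2}s)$. The logarithmic
term in (ii) is the result of~\cite{Wei,Wen,Lei}. The other term is proved here.

The samples of Theorem~\ref{thm:exact} are \varopt, so they also retain the
expected error $O(\sqrt{p(R)})$ on a range $R$ that contains $p(R)$ samples in
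expectation.

\para{Construction Cost.}
For fixed $d$, the exact samples are drawn in expected polynomial time. The
same holds for the relaxed samples, in real arithmetic, if the algorithm
of~\cite{AA} is used in place of that of~\cite{KRR}. The algorithms hold the
data in memory, and their constants are large and have not been optimized.

\section{Aggregation by splits}\label{sec:splits}

This section reduces sampling to the problem of dividing a set of keys in
half. Appendix~\ref{app:background} gives further background.

The input is a set $K$ of $n$ keys with inclusion probabilities
$p_i=\min\{1,w_i/\tau\}$, where $w_i$ is the weight of key $i$ and $\tau$ is
chosen so that $\sum_ip_i=s$ is an integer. Each of $d$ axes orders the keys,
and a {\em box} is an intersection of $d$ intervals, one on each axis. For the
upper bounds we break ties arbitrarily, and replace a hierarchy by an order in
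which its nodes are intervals. Both changes only add ranges.

For a vector $y$ indexed by keys, write $y(J)=\sum_{i\in J}y_i$ and
$\disc y=\max_R|y(R)|$, where $R$ ranges over boxes. The plain norm
$\|\cdot\|$ is Euclidean. If $X$ is the indicator vector of the sample, then
$\Delta$ is the largest value that $\disc{X-p}$ takes with positive
probability. Every box query then has estimation error at most $\tau\Delta$.

\para{Exact and relaxed samples.}
A sample is \varopt\ if $\E[X]=p$, its size is always $s$, and for all
$J\subseteq K$,
\[
\text{(I)}\quad\E\prod_{i\in J}X_i\le\prod_{i\in J}p_i,\qquad\qquad
\text{(E)}\quad\E\prod_{i\in J}(1-X_i)\le\prod_{i\in J}(1-p_i).
\]
Let $\psi(c)=\min\{|c|,c^2\}$. We call a sample {\em $\eps$-\varopt} if
$\E[X]=p$, its size is always $s$, and
\begin{equation}\label{eq:relaxed}
\E\prod_i(1+c_iX_i)\le\prod_i\big(1+(c_i+\eps\psi(c_i))\,p_i\big)
\qquad\text{for all } c\in[0,\infty)^K\cup[-1,0]^K .
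\end{equation}
For $\eps=0$ this is equivalent to (I) and (E). In general it implies (I) with
each $p_i$ replaced by $(1+\eps)p_i$, Chernoff bounds with the exponent
multiplied by $1-3\eps$, and
\begin{equation}\label{eq:var}
\var[X(J)]\le\sum_{i\in J}p_i(1-p_i)+2\eps\,p(J).
\end{equation}
These facts are verified in Appendix~\ref{app:background}.

\para{Defining splits.}
Let $V$ be a set of keys of even size. A random vector $\chi\in\{-1,0,1\}^V$
is an {\em $\eps$-split} of $V$ if
\begin{itemize}
\item[(a)] ({\it Symmetry}) $\chi$ and $-\chi$ have the same distribution,
\item[(b)] ({\it Balance}) $\chi(V)=0$ always, and
\item[(c)] ({\it Product Bound})
$\E\prod_i(1+b_i\chi_i)\le\exp(\eps\|b\|^2)$ for all $b\in[0,1]^V$.
\end{itemize}
The split is {\em full} if it never has a zero entry.

Full splits let us round the probabilities one binary digit at a time. This
form of rounding is classical~\cite{LSV}, and Doerr~\cite{Doerr06} used it to
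obtain negatively correlated roundings. In Appendix~\ref{app:sequence} we
prove the version that we need.

\begin{lemma}\label{lem:reduce}
Fix $\eps\in[0,1]$ and let $\eps_k=2^{-k-3}\eps$. Suppose that for each
$k\ge1$, every even set of at most $2^ks$ keys has a full $\eps_k$-split with
$\disc\chi\le D_k$ always. Then there is an $\eps$-\varopt\ distribution with
$\Delta\le1+\sum_{k\ge1}2^{-k}D_k$.
\end{lemma}

\section{Exact samples for product structures}\label{sec:exact}

As in~\cite{CCD}, we pair nearby keys and let a coin choose between them. To
control all boxes, we stop flipping coins in any region where the error has
become large. Freezing constraints in this way is familiar from partial
coloring~\cite{LM}. It preserves (I) and (E), but with small probability it
stops too early, and discarding those runs could destroy both properties.

We repair this by first pairing two {\em uniformly random} keys. Doing so adds
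at most $1$ to the discrepancy. It also makes every inequality in (I) and (E)
on two or more keys strict, by a margin that pays for the discarded runs.

\para{Slabs and loads.}
Let $|V|=N\ge8$ be even, and set
\[
m=\lfloor(N/4)^{1/d}\rfloor,\qquad T=700\,d^2\sqrt{N/m}.
\]
Since $m\ge N^{1/d}/4$, we have $T=O(d^2N^\alpha)$. On each axis, divide $V$
into $m$ intervals of at most $2N/m$ keys, called {\em slabs}. A {\em cell} is
an intersection of $d$ slabs, one from each axis, so there are at most
$m^d\le N/4$ cells. The {\em load} of a slab $\sigma$ under a vector $y$ is
$\max_R|y(R\cap\sigma)|$.

\begin{algorithm}[t]
\caption{{\sc Slab-Split}$(V)$}\label{alg:slab}
\begin{algorithmic}[1]
\Repeat
\State Choose a uniformly random pair of keys in $V$ \Comment{the reserved pair}
\State In each cell, pair the other keys by a fixed rule, leaving at most one unpaired
\State $y\gets0$
\For{each of the pairs $(i,j)$ from the cells, in a fixed order}
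  \If{all $d$ slabs containing the pair have load less than $T$ under $y$}
    \State Set $(y_i,y_j)$ to $(1,-1)$ or $(-1,1)$ by a fair coin
  \EndIf
\EndFor
\State $\chi\gets y$; give the reserved keys opposite signs in $\chi$ by a fair coin
\Until{$\chi$ has at least $N/4$ nonzero entries}
\State \textbf{return} $\chi$
\end{algorithmic}
\end{algorithm}

We call one iteration of the outer loop of Algorithm~\ref{alg:slab} an
{\em attempt}. Appendix~\ref{app:slab} establishes the following.

\begin{lemma}\label{lem:fail}
An attempt fails with probability at most $N^{-2}$.
\end{lemma}

\begin{lemma}\label{lem:slab}
{\sc Slab-Split} returns a $0$-split with $\disc\chi\le2d(T+1)+1$.
\end{lemma}

\begin{proof}
A pair changes any load by at most $1$, and a slab whose load has reached $T$
is not modified again. So all loads stay below $T+1$.

Let $R=I_1\cap\dots\cap I_d$ be a box, and let $I_j'$ be the union of the
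slabs of axis $j$ contained in $I_j$. The box $R'=\bigcap_jI_j'$ is a union of
cells, so $y(R')=0$. The remainder $R\setminus R'$ is the disjoint union of
the sets
\[
I_1'\cap\dots\cap I_{j-1}'\cap(I_j\setminus I_j')\cap I_{j+1}\cap\dots\cap I_d,
\qquad j=1,\dots,d.
\]
Each is a disjoint union of at most two boxes, each lying within one slab.
Hence $|y(R)|\le2d(T+1)$. The reserved pair adds at most $1$.

Balance is immediate. Reversing all coins negates $\chi$ without changing any
load or the success of the attempt, which gives symmetry.

For the product bound, let $Z_J=\prod_{i\in J}(1+\chi_i)\ge0$. Consider one
attempt, and fix the reserved pair. Given the earlier coins, each pair from
the cells contributes to $Z_J$ a factor with expectation at most $1$: the
factor is $0$ if the pair receives signs and lies inside $J$, and otherwise it
has expectation $1$. The same applies to the reserved pair. If $|J|\ge2$, the
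reserved pair lies inside $J$ with probability at least $N^{-2}$. Thus
$\E[Z_J]\le1-N^{-2}$, and Lemma~\ref{lem:fail} gives
\[
\E[Z_J\mid\text{success}]\le\frac{\E[Z_J]}{\Pr[\text{success}]}\le1 .
\]
If $|J|\le1$, this conditional expectation equals $1$ by symmetry. Finally,
$1+b_i\chi_i=(1-b_i)+b_i(1+\chi_i)$, so $\prod_i(1+b_i\chi_i)$ is a convex
combination of the $Z_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
Apply {\sc Slab-Split} repeatedly to the keys that are still zero, whose number
stays even. When fewer than $8$ remain, pair them and flip independent coins.
The result is symmetric and balanced, and the product bound follows by
conditioning on one round at a time. The number of zeros shrinks to at most
$3/4$ of its value in each round, and $\alpha\ge1/4$. So any even set of $N$
keys has a full $0$-split with
\begin{equation}\label{eq:full}
\disc\chi=O\Big(d^3\sum_{r\ge0}\big((3/4)^rN\big)^\alpha\Big)=O(d^3N^\alpha).
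\end{equation}
Since $\alpha<1/2$, Lemma~\ref{lem:reduce} gives
$\Delta=O\big(d^3\sum_k2^{-k}(2^ks)^\alpha\big)=O(d^3s^\alpha)$.
\end{proof}

Loads can be computed by enumerating at most $N^{2d}$ boxes, which gives the
running time stated in the introduction.

\section{Relaxed samples for product structures}\label{sec:relaxed}

We follow Nikolov~\cite{Nik} in treating one axis by prefix sums and the others
by dyadic decomposition. The new ingredient is a way to balance prefix sums
with signs that satisfy the product bound.

\begin{lemma}\label{lem:signs}
There is an absolute constant $C$ with the following property. For
$0<\eps\le1$ and vectors $v_1,\dots,v_r$ of norm at most $1$, there is a
symmetric random vector $\xi\in\{-1,1\}^r$ such that
\begin{itemize}
\item[(i)] $\E\exp\ip a{\sum_{j\le t}\xi_jv_j}\le\exp(C\|a\|^2/\eps)$ for all
$t$ and all vectors $a$, and
\item[(ii)] $\E\prod_t(1+b_t\xi_t)\le\exp(\eps\|b\|^2)$ for all $b\in[-1,1]^r$.
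\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:walk}. It uses a walk that preserves a
Gaussian distribution, an idea due to Liu, Sah and Sawhney~\cite{LSS}. Related
stationary walks appear in~\cite{AA}, and in the Metropolis thinning of Smirnov
and Vershynin (see~\cite{Lei}). Our walk uses Barker's acceptance
rule~\cite{Bar}, for which we can prove (ii) by bounding an operator norm.

\begin{lemma}\label{lem:relaxedsplit}
For $0<\eps\le1$, every even set of $N\ge2$ keys has a full $\eps$-split with
$\disc\chi=O_d(\eps^{-1/2}\log^{d-1/2}N)$ always.
\end{lemma}

\begin{proof}
If $\eps<1/N$, then $N^\alpha\le\eps^{-1/2}$ and \eqref{eq:full} suffices.
Assume $\eps\ge1/N$, and let $\eta=\eps/4$.

Sort the keys on axis $d$ and form consecutive pairs $(i_t,j_t)$, for
$t\le N/2$. On the other axes, use dyadic intervals of ranks, with
$h=\lceil\log_2N\rceil+1$ levels. Let $u_i$ be the $0/1$ vector indicating
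which products of $d-1$ dyadic intervals contain key $i$. Then
$\|u_i\|^2=H$, where $H=h^{d-1}$. A box $R'$ on these $d-1$ axes is a disjoint
union of at most $(2h)^{d-1}$ such products. So there is a vector $z_{R'}$ with
$\|z_{R'}\|^2\le2^{d-1}H$ such that $\ip{z_{R'}}{u_i}$ is the indicator of
$i\in R'$.

Apply Lemma~\ref{lem:signs} with parameter $\eta$ to
$v_t=(u_{i_t}-u_{j_t})/\sqrt{2H}$. Set $\chi_{i_t}=\xi_t$ and
$\chi_{j_t}=-\xi_t$. For $b,b'\in[0,1]$ we have
\[
0\le(1+b\xi_t)(1-b'\xi_t)\le1+(b-b')\xi_t,\qquad(b-b')^2\le b^2+b'^2,
\]
so $\chi$ is a full $\eta$-split.

An interval on axis $d$ separates at most two pairs, and the pairs inside it
are consecutive. Therefore
\[
\disc\chi\le2+2\sqrt{2H}\,\max_{R',t}\Big|\ip{z_{R'}}{\textstyle\sum_{l\le t}\xi_lv_l}\Big| .
\]
There are at most $N^{2d}$ choices of $(R',t)$, and $\eta\ge1/(4N)$. By
Lemma~\ref{lem:signs}(i) and a union bound, for a suitable $C_d$ the event
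$G=\{\disc\chi\le C_dH\sqrt{(\log N)/\eps}\}$ has probability at least
$1-\eta$.

We return $\chi$ conditioned on $G$. This preserves symmetry and balance. To
check the product bound, let $B=\|b\|^2$ and
\[
g=\tfrac12\prod_i(1+b_i\chi_i)+\tfrac12\prod_i(1-b_i\chi_i)
\ \ge\ \prod_i(1-b_i^2)^{1/2}\ \ge\ 1-B .
\]
Then $\E[(g-1)\mathbf 1_G]\le e^{\eta B}-1+\eta B\le2(e^{\eta B}-1)$. By
symmetry and $\Pr[G]\ge1/2$,
\[
\E\Big[\prod_i(1+b_i\chi_i)\ \Big|\ G\Big]=\E[g\mid G]
\le1+4(e^{\eta B}-1)\le e^{4\eta B}=e^{\eps B}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}(i)]
Lemmas~\ref{lem:reduce} and~\ref{lem:relaxedsplit} give
\[
\Delta=O_d\Big(\eps^{-1/2}\sum_{k\ge1}2^{-k/2}\log^{d-1/2}(2^ks)\Big)
=O_d(\eps^{-1/2}\log^{d-1/2}s).
\]
The other bound follows from Theorem~\ref{thm:exact}(i), since a \varopt\
sample is also $\eps$-\varopt.
\end{proof}

\section{Lower bounds on discrepancy}\label{sec:lower}

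Place one key with $p_i=1/2$ at each point of the grid $[m]^d$, where $m$ is
even and $N=m^d$. A {\em slice} is the set of keys with a given value in a given
coordinate. There are $dm$ slices, and they are ranges whether the axes are
orders or hierarchies.

\para{The kd-tree scheme.}
When $m$ is a power of two, the scheme of~\cite{CCD} pairs sibling leaves of
the kd-tree and chooses one key from each pair independently. Here $s=N/2$.
Each of the $s$ pairs is separated by at least two slices, so some slice
separates at least $2s/(dm)$ pairs. With positive probability all of these
pairs select the key in the slice. Hence that scheme has
$\Delta\ge s/(dm)=\Omega_d(s^{2\alpha})$.

\para{Arbitrary schemes.}
The following bound uses only the fixed sample size and~\eqref{eq:var}.

\begin{lemma}\label{lem:grid}
If $0\le\eps\le1/(8dm^{d-1})$, then every $\eps$-\varopt\ sample of the grid
has $\var[X(\sigma)]\ge m^{d-1}/(8d)$ for some slice $\sigma$.
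\end{lemma}

\begin{proof}
Let $\chi_u=2X_u-1$. For $I\subseteq[d]$, let $C_I$ be the sum of
$\E[\chi_u\chi_{u'}]$ over ordered pairs of keys that differ in exactly the
coordinates in $I$. Then $C_\emptyset=N$, and $\sum_IC_I=0$ because the sample
size is fixed. By~\eqref{eq:var}, every set $J$ satisfies
\begin{equation}\label{eq:pairs}
\sum_{u\ne u'\in J}\E[\chi_u\chi_{u'}]\le4\eps|J|.
\end{equation}

For $I\ne\emptyset$, choose a random set $J$ of $m$ keys as follows. Each
coordinate outside $I$ takes one uniformly random value, shared by all the
keys. Each coordinate in $I$ runs through a uniformly random permutation of
$[m]$. All these choices are independent. For $t\ne t'$, the $t$th and $t'$th
keys form a uniform choice among the $N(m-1)^{|I|}$ pairs counted in $C_I$.
Averaging~\eqref{eq:pairs} therefore gives $C_I\le4\eps N(m-1)^{|I|-1}$.

Two keys that differ exactly on $I$ share $d-|I|$ slices. Using $\sum_IC_I=0$,
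\begin{align*}
\sum_\sigma\E[\chi(\sigma)^2]&=\sum_I(d-|I|)C_I=N-\sum_{|I|\ge2}(|I|-1)C_I\\
&\ge N-4\eps N\sum_{I\ne\emptyset}|I|(m-1)^{|I|-1}
=N(1-4\eps dm^{d-1})\ge N/2 .
\end{align*}
Divide by the number of slices and use $\E[\chi(\sigma)^2]=4\var[X(\sigma)]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact}(ii) and~\ref{thm:relaxed}(ii)]
Let $M=\min\{(2s)^{1/d},(8d\eps)^{-1/(d-1)}\}$, where the second term is
infinite if $\eps=0$. If $M\ge2$, use the grid whose side $m$ is the largest
even integer at most $M$. Add $s-m^d/2$ keys with $p_i=1$, which affect no
discrepancy. Lemma~\ref{lem:grid} gives a box with standard deviation
\[
\Omega_d(M^{(d-1)/2})=\Omega_d(\min\{s^\alpha,\eps^{-1/2}\}),
\]
and $\Delta$ is at least this large. If $M<2$, the claimed bound is a constant
depending on $d$, and two distinct keys with $p_i=1/2$ suffice in place of the
grid.

For the logarithmic term we use the result of~\cite{Wei,Wen,Lei}, as stated in
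\cite[Theorem~1.1]{Lei}: for $d,N\ge2$, there are $N$ points in $\mathbb R^d$
for which every $\pm1$ coloring has imbalance at least $c_d\log^{d-1/2}N$ on
some box. Take $N=2s$ and $p_i=1/2$, and apply this to the coloring $2X-1$.
\end{proof}

\section{Concluding Remarks}

In two or more dimensions, exact negative correlation forces a polynomial range
error of order $s^{(d-1)/(2d)}$. That error can be guaranteed for every box in
every sample. An arbitrarily small constant relaxation removes the polynomial
cost altogether, with no loss in unbiasedness or in control of the sample size.

The exact logarithmic factor for intermediate values of $\eps$ remains open, as
does the best dependence on $d$. It would also be useful to obtain these bounds
with two passes and small memory, the setting of the I/O efficient algorithms
in~\cite{CCD}.

\appendix

\section{Background on Sampling}\label{app:background}

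\para{Pair aggregation.}
For every $q\in[0,1]^K$ with integer sum, there is a polynomial-time samplable
distribution on $\{0,1\}^K$ that has mean $q$, has fixed sum, and satisfies (I)
and (E) with respect to $q$~\cite{Sri,CCD}.

\para{The case $\eps=0$.}
Consider a product of nonnegative affine functions, one of each $X_i$. If all
are nondecreasing, the product is a nonnegative combination of the monomials
in (I). If all are nonincreasing, it is a nonnegative combination of those in
(E). In either case, under (I) and (E), its expectation is at most its value at
$p$. This gives~\eqref{eq:relaxed} with $\eps=0$.

Conversely, $c=-\mathbf 1_J$ in~\eqref{eq:relaxed} gives (E) when $\eps=0$.
Taking $c=t\mathbf 1_J$ and $t\to\infty$ gives
$\E\prod_{i\in J}X_i\le\prod_{i\in J}(1+\eps)p_i$, which is (I) when $\eps=0$.

\para{Variance.}
Let $\mu=p(J)$, and take $c=t\mathbf 1_J$ with $t\downarrow0$. The two sides
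of~\eqref{eq:relaxed} agree to first order. Comparing coefficients of $t^2$
gives
\[
\sum_{i<j\in J}\E[X_iX_j]\le\sum_{i<j\in J}p_ip_j+\eps\mu,
\]
which is~\eqref{eq:var}.

\para{Tail bounds.}
Let $a,\mu>0$ and $c=a/\mu-1$. By~\eqref{eq:relaxed},
$\E(1+c)^{X(J)}\le\exp(\mu c+\eps\mu\psi(c))$. Also
\[
(1+c)\ln(1+c)-c\ \ge\ \frac{c^2}{2+2c/3}\ \ge\ \frac{\psi(c)}3 .
\]
By Markov's inequality, $\Pr[X(J)\ge a]$ for $a\ge\mu$, and $\Pr[X(J)\le a]$
for $a\le\mu$, are at most
\[
\big(e^{a-\mu}(\mu/a)^a\big)^{1-3\eps}.
\]

\section{Sequences of splits}\label{app:sequence}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Write $\Phi_c(x)=\prod_i(1+c_ix_i)$. We call $c$ {\em admissible} if it lies in
$[0,\infty)^K\cup[-1,0]^K$.

\para{Construction.}
Let $L=\lceil\log_2n\rceil$, and let $q_i$ be the fractional part of $2^Lp_i$.
The $q_i$ have integer sum. Round $q$ to $z\in\{0,1\}^K$ by pair aggregation,
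and set $x^{(L)}=p+2^{-L}(z-q)$. This vector lies in $[0,1]^K$, has sum $s$ and
mean $p$, and its entries are multiples of $2^{-L}$. Moreover
$\disc{x^{(L)}-p}\le1$. By the observation on affine products in
Appendix~\ref{app:background},
\begin{equation}\label{eq:start}
\E\,\Phi_c(x^{(L)})\le\Phi_c(p)\qquad\text{for admissible }c .
\end{equation}

For $k=L,\dots,1$, let $V_k$ be the set of keys for which $2^kx_i^{(k)}$ is odd.
Since $\sum_i2^kx_i^{(k)}=2^ks$, the size of $V_k$ is even and at most $2^ks$.
Draw a full $\eps_k$-split $\chi$ of $V_k$, extend it by zeros, and set
\[
x^{(k-1)}=x^{(k)}+2^{-k}\chi .
\]
The new entries lie in $[0,1]$ and are multiples of $2^{-(k-1)}$. Thus
$X=x^{(0)}$ is a $0/1$ vector. Symmetry and balance give $\E[X]=p$ and
$X(K)=s$. The triangle inequality gives the bound on $\Delta$.

\para{Correlations.}
Fix $k$ and an admissible $c$. Let $\delta=2^{-k}$ and $x=x^{(k)}$. For
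$i\in V_k$ we have $\delta\le x_i\le1-\delta$, so
\[
b_i=\frac{\delta|c_i|}{1+c_ix_i}\le\min\{1,|c_i|\}.
\]
All entries of $c$ have the same sign. Symmetry and the product bound therefore
give
\[
\E[\Phi_c(x+\delta\chi)\mid x]\le\Phi_c(x)\prod_{i\in V_k}e^{\eps_kb_i^2}
\le\Phi_c(x)\prod_{i\in V_k}(1+2\eps_kb_i^2).
\]
Now $(1+c_ix_i)b_i^2=\delta|c_i|b_i\le x_i\psi(c_i)$. Hence the right side is at
most $\Phi_{c'}(x)$, where $c'=c+2\eps_k\psi(c)$ coordinatewise. The vector $c'$
is again admissible.

Define $c^{(0)}=c$ and $c^{(k)}=c^{(k-1)}+2\eps_k\psi(c^{(k-1)})$. Iterating
the last bound and using~\eqref{eq:start},
\[
\E\,\Phi_c(X)\le\Phi_{c^{(L)}}(p).
\]
Since $\sum_k2\eps_k\le\eps/4$, we have $|c_i^{(k)}|\le e^{1/4}|c_i|$, and so
$\psi(c_i^{(k)})\le2\psi(c_i)$. Consequently
$c_i^{(L)}\le c_i+\eps\psi(c_i)$, which proves~\eqref{eq:relaxed}.
\end{proof}

\section{Analysis of Slab-Split}\label{app:slab}

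We use chaining (see~\cite{Mat}) on all slabs of an axis together. Bounding the
{\em sum} of their loads avoids the logarithm that a bound on each load would
incur.

\begin{proof}[Proof of Lemma~\ref{lem:fail}]
Fix the reserved pair, and let $y$ be the vector at the end of the attempt. Let
$h$ be the least integer with $2^h\ge2N/m$, so $2^h<4N/m$.

Within a slab $\sigma$, rank the keys on each axis. A box restricted to $\sigma$
is described by $d$ rank intervals $(l_j,u_j]$ with integer endpoints in
$[0,2^h]$. For $0\le t\le h$, obtain $R^{(t)}\subseteq\sigma$ by rounding all
endpoints down to multiples of $2^{h-t}$. Then $R^{(h)}=R\cap\sigma$. The set
$R^{(0)}$ is empty or all of $\sigma$, so $y(R^{(0)})=0$.

For $t\ge1$, let $\mathcal G_t(\sigma)$ consist of the vectors
$\pm(\mathbf 1_{R^{(t)}}-\mathbf 1_{R^{(t-1)}})$, over all boxes $R$. Up to
sign, such a vector is determined by the endpoints of $R^{(t)}$. Therefore
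\[
|\mathcal G_t(\sigma)|\le2(2^t+1)^{2d}\le e^{4dt}.
\]
Each of the $2d$ endpoints moves by at most $2^{h-t}$, so each vector has at
most $2d\,2^{h-t}$ nonzero entries, all $\pm1$. By telescoping, the load of
$\sigma$ is at most $\sum_{t=1}^h\max_{g\in\mathcal G_t(\sigma)}\ip gy$.

Fix an axis and a level $t$. Choose one vector from $\mathcal G_t(\sigma)$ for
each of the $m$ slabs of this axis, and let $g$ be their sum. There are at most
$e^{4dmt}$ choices. The slabs are disjoint, so $\|g\|^2\le8dN2^{-t}$.

For fixed $g$, the quantity $\ip gy$ evolves as a martingale during the
attempt, since the decision to skip a pair is made before its coin is flipped.
The increment for the pair $(i,j)$ has absolute value at most $|g_i-g_j|$, and
\[
\sum_{(i,j)}(g_i-g_j)^2\le2\|g\|^2\le16dN2^{-t}.
\]
Azuma's inequality gives
\[
\Pr\big[\ip gy>17d\sqrt{Nm\,t\,2^{-t}}\big]\le e^{-9dmt}.
\]
The probability that this event occurs for some axis, level and choice of $g$
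is at most
\[
d\sum_{t\ge1}e^{-5dmt}\le2de^{-5dm}\le N^{-2}.
\]
The last step uses $N<4(m+1)^d\le4e^{dm}$ and $32de^{-3d}<1$.

Suppose that none of these events occurs. Since $\sum_{t\ge1}\sqrt{t2^{-t}}<5$,
the loads of all $dm$ slabs sum to at most $85d^2\sqrt{Nm}$. Every skipped pair
lies in a slab whose final load is at least $T$. The number of keys in skipped
pairs is thus at most
\[
\frac{2N}m\cdot\frac{85d^2\sqrt{Nm}}T<\frac N4 .
\]
At least $N-2-m^d\ge N/2$ keys were paired in the cells, so the attempt
succeeds.
\end{proof}

\section{Analysis of the Gaussian walk}\label{app:walk}

We prove Lemma~\ref{lem:signs}. A stationary walk chooses most of the signs,
and the following theorem supplies the rest.

\begin{theorem}[{\cite[Theorem~1]{KRR}}]\label{thm:krr}
For any vectors $v_1,\dots,v_r$ of norm at most $1$, there are random signs
$\xi_1,\dots,\xi_r$ such that
$\E\exp\big(\ip a{\sum_{j\le t}\xi_jv_j}^2/100\big)\le2$ for every $t$ and
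every unit vector $a$.
\end{theorem}

If $Y$ is symmetric and $\E e^{Y^2/c^2}\le2$, then $\E Y^{2k}\le2\,k!\,c^{2k}$,
and hence $\E e^{\lambda Y}\le e^{c^2\lambda^2}$. Apply Theorem~\ref{thm:krr}
to the vectors $(v_j,e_j)/\sqrt2$, where the $e_j$ are orthonormal, and multiply
all signs by one independent fair sign. With $\Lambda=200$, we obtain
\begin{equation}\label{eq:krr1}
\E\exp\ip a{\textstyle\sum_{j\le t}\xi_jv_j}\le e^{\Lambda\|a\|^2},
\qquad\E\exp\ip b\xi\le e^{\Lambda\|b\|^2}
\end{equation}
for all $a,b,t$. For $b\in[-1,1]^r$ it follows that
\begin{equation}\label{eq:krr2}
\E\prod_j(1+b_j\xi_j)\le\prod_j(1+2\Lambda b_j^2).
\end{equation}
Indeed, bound the factors with $\Lambda b_j^2>1$ by $2$. For the others use
$1+b_j\xi_j\le e^{b_j\xi_j}$, then~\eqref{eq:krr1}, and then $e^x\le1+2x$ on
$[0,1]$.

\para{One step.}
Let $\theta=\eps/(8+4\Lambda)$, and let $\varphi$ be the density of the
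Gaussian distribution $N(0,\theta^{-1}I)$. Given a vector $v$ with $\|v\|\le1$,
the walk moves from $\omega$ to $\omega+\zeta v$, where $\zeta\in\{1,-1,0\}$
has probabilities
\[
\pi_\pm(\omega)=(1-\theta)\frac{\varphi(\omega\pm v)}{\varphi(\omega)+\varphi(\omega\pm v)},
\qquad\pi_0=1-\pi_+-\pi_- .
\]
For a function $f$, write $\tilde f(\omega)=f(\omega+v)$. Put
$\rho=\pi_+-\pi_-$.

Let $\ell(x)=1/(1+e^x)$, $z=\theta\ip\omega v$ and $\beta=\theta\|v\|^2/2$. Then
\[
\pi_+=(1-\theta)\,\ell(z+\beta),\qquad\pi_-=(1-\theta)\big(1-\ell(z-\beta)\big).
\]
Since $-1/4\le\ell'\le0$, and a shift by $v$ changes $z$ by at most $\theta$,
\begin{equation}\label{eq:smooth}
\theta\le\pi_0\le2\theta,\qquad|\tilde\rho-\rho|\le\theta,\qquad
|\tilde\pi_0-\pi_0|\le\theta .
\end{equation}
In particular the probabilities are valid. From the definition,
\begin{equation}\label{eq:flow}
F:=\varphi\,\pi_+=\tilde\varphi\,\tilde\pi_-,\qquad\pi_++\tilde\pi_-\le1 .
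\end{equation}
The first identity says that the step is reversible, so it preserves $\varphi$.

On the real Hilbert space $L^2(\varphi)$, define $Uf=\pi_+\tilde f$ and
$Qf=\pi_0f$. By~\eqref{eq:flow}, the adjoint of $U$ is given by
$U^*f(\omega)=\pi_-(\omega)f(\omega-v)$, and
\[
\|Uf\|^2=\int\tilde\varphi\,\tilde\pi_-\pi_+\tilde f^2\le\tfrac14\|f\|^2 .
\]
Here and below, integrals are with respect to Lebesgue measure. The transition
operator is the self-adjoint contraction $P=U+U^*+Q$. Let $A=U-U^*$.

\begin{lemma}\label{lem:operator}
For $|b|\le1$, we have $\|P+bA\|\le1+8\theta b^2$.
\end{lemma}

\begin{proof}
We always have $\|P+bA\|\le(1+b)\|U\|+(1-b)\|U^*\|+\|Q\|\le1+2\theta$, which
suffices when $|b|\ge1/2$. Assume $|b|\le1/2$. Fix $f$ with $\|f\|=1$, and let
$\mathcal E=1-\|Pf\|^2$.

By the parallelogram law,
$\|Af\|^2+\|(P-Q)f\|^2=2\|Uf\|^2+2\|U^*f\|^2\le1$. Also
$\|(P-Q)f\|^2\ge\|Pf\|^2-4\theta$. Therefore
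\begin{equation}\label{eq:Af}
\|Af\|^2\le\mathcal E+4\theta .
\end{equation}

Since $\pi_0\ge\theta$, the operator $(P-\theta I)/(1-\theta)$ is also a
reversible Markov operator. The spectrum of $P$ thus lies in $[2\theta-1,1]$,
and $I-P^2\succeq2\theta(I-P)$. This gives
\begin{equation}\label{eq:dirichlet}
\int F(\tilde f-f)^2=\ip f{(I-P)f}\le\frac{\mathcal E}{2\theta}.
\end{equation}

For the cross term, expand and use~\eqref{eq:flow}:
\begin{align*}
2\ip{Pf}{Af}&=2\|Uf\|^2-2\|U^*f\|^2+2\ip{Qf}{Uf}-2\ip{Qf}{U^*f}\\
&=\int F\big[2\pi_+\tilde f^2-2\tilde\pi_-f^2+2(\pi_0-\tilde\pi_0)f\tilde f\,\big].
\end{align*}
Because $2\pi_\pm=1-\pi_0\pm\rho$, the bracket equals
\[
(\rho-\tilde\rho)(\tilde f^2-f^2)+(\tilde\pi_0-\pi_0)(\tilde f-f)^2
+2\tilde\pi_+\tilde f^2-2\pi_-f^2 .
\]
The last two terms cancel on integration, since
$\int F\tilde\pi_+\tilde f^2=\int\varphi\pi_+\pi_-f^2=\int F\pi_-f^2$.
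By~\eqref{eq:smooth}, the sum of the first two has absolute value at most
$2\theta|\tilde f-f|\max\{|f|,|\tilde f|\}$. Moreover
$\int F(f^2+\tilde f^2)=\int\varphi(\pi_++\pi_-)f^2\le1$. Cauchy--Schwarz
and~\eqref{eq:dirichlet} now give
\[
|2\ip{Pf}{Af}|\le2\theta\sqrt{\mathcal E/(2\theta)}=\sqrt{2\theta\mathcal E}.
\]

Combining this with~\eqref{eq:Af},
\[
\|(P+bA)f\|^2\le1-\tfrac34\mathcal E+|b|\sqrt{2\theta\mathcal E}+4\theta b^2
\le1+\big(\tfrac23+4\big)\theta b^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Draw $\omega_0$ from $\varphi$. For $t=1,\dots,r$, take one step with $v=v_t$,
obtaining $\omega_t=\omega_{t-1}+\zeta_tv_t$. Set $\xi_t=\zeta_t$ whenever
$\zeta_t\ne0$. Then, given the whole walk, choose signs for the subsequence with
$\zeta_t=0$ so that~\eqref{eq:krr1} and~\eqref{eq:krr2} hold for that
subsequence.

The signs chosen by the walk contribute $\omega_t-\omega_0$ to the $t$th prefix
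sum. Both $\omega_t$ and $\omega_0$ have density $\varphi$, so Cauchy--Schwarz
gives $\E\exp\ip a{\omega_t-\omega_0}\le\exp(2\|a\|^2/\theta)$. Conditionally
on the walk, the other signs contribute a factor of at most
$e^{\Lambda\|a\|^2}$. This proves~(i).

For (ii), condition on the walk and apply~\eqref{eq:krr2}:
\[
\E\prod_t(1+b_t\xi_t)\le
\E\Big[\prod_{t:\,\zeta_t\ne0}(1+b_t\zeta_t)\prod_{t:\,\zeta_t=0}(1+2\Lambda b_t^2)\Big]
=\ip{\mathbf 1}{M_1M_2\cdots M_r\mathbf 1}.
\]
Here $M_t=P_t+b_tA_t+2\Lambda b_t^2Q_t$ is formed from the operators of step $t$,
and the equality is the Markov property. By Lemma~\ref{lem:operator}
and~\eqref{eq:smooth},
\[
\|M_t\|\le1+(8+4\Lambda)\theta b_t^2=1+\eps b_t^2 .
\]
The constant function $\mathbf 1$ has norm $1$ in $L^2(\varphi)$, so (ii)
follows.

Finally, multiply $\xi$ by an independent fair sign. This makes it symmetric,
and preserves (i) and (ii) because they hold for both $\pm a$ and $\pm b$.
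\end{proof}

\end{document}
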